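\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\Kb}{\mathsf{K}^b}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
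\DeclareMathOperator{\End}{End}
\newcommand{\RHom}{\mathbf{R}\!\Hom}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\cEnd}{\mathcal{E}\mathit{nd}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SFan}{\mathsf{SFan}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\md}{\mathsf{mod}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

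\title{Tame weights and crepant models of complete local singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine which modifying modules over a Gorenstein singularity come from a crepant model with at most one-dimensional fibres. This describes the image of Tomonaga's Auslander--McKay embedding in every dimension, over any infinite residue field. The answer is a rank condition on the closed fibre of the endomorphism algebra: one specific stability weight has to be tame in the sense of Derksen--Fei. We deduce that a noncommutative crepant resolution of a complex singularity, given by a module with a free summand, has a dense silting fan precisely when the singularity is compound Du Val. Both results rest on a converse to Van den Bergh's tilting theorem, which turns a tame weight into a derived equivalence without any assumption on global dimension.
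\end{abstract}

\maketitle

\section{Introduction}

Contractions of curves are the part of birational geometry that is best understood through noncommutative algebra. If $\pi\colon Y\to\Spec R$ is projective, has fibres of dimension at most one and satisfies $\mathbf R\pi_*\cO_Y=\cO$, then Van den Bergh \cite{VdBFlops} shows that $Y$ is derived equivalent to a module finite $R$-algebra. When $\pi$ is a crepant model of a Gorenstein singularity, this algebra is $\End_R(M)$ for a \emph{modifying} module $M$ in the sense of Iyama--Wemyss \cite{IWMod}.

Our subject is the opposite direction: deciding from a module $M$ whether there is such a space $Y$. The standard way to pass from an algebra to a space is the moduli construction of Bridgeland--King--Reid \cite{BKR}, extended to noncommutative crepant resolutions (NCCRs) in \cite{VdBNCCR}. That argument uses the intersection theorem and needs finite global dimension. It therefore produces only smooth spaces, whereas most crepant models are singular.

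Answers are known for particular rings. Wemyss \cite{HomMMP} matches the minimal models of a compound Du Val (cDV) threefold with its maximal modifying generators. For surfaces, exceptional curves are related to \emph{special} reflexive modules by Wunram \cite{Wunram} in the rational case and by Fern\'andez de Bobadilla--Romano-Vel\'azquez \cite{FR} in the Gorenstein case. The closest result is due to Tomonaga \cite{Tomonaga}, who embeds the normal crepant models of relative dimension at most one into the modifying generators, for every Gorenstein normal complete local domain. He proves that this embedding is onto for the hypersurfaces $uv=f$, and leaves open the problem of describing its image in general.

We solve this problem when the residue field is infinite. The solution involves only the finite dimensional algebra $\End_R(M)\otimes_RR/\m$, and it shows that the existence of a geometric model is a form of tameness. Section \ref{sec:tame} builds spaces out of tame weights over an arbitrary normal complete local domain, and Section \ref{sec:gor} draws the consequences for Gorenstein singularities.

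\subsection{Tame weights over a complete local ring}

Let $(R,\m)$ be a Noetherian complete local normal domain of dimension at least two, with infinite residue field. Let $M$ be a basic reflexive $R$-module and $\Lambda=\End_R(M)$. A \emph{weight} is a class $\theta=[P^0]-[P^1]$ in $\K_0(\proj\Lambda)$, and it defines a stability condition as in \cite{King}. Following Derksen--Fei \cite{DF} and Asai--Iyama \cite{AsIy}, the weight is \emph{tame} if there are two maps $f,f'\colon P^1\to P^0$ with
\[
  \Hom_{\Kb(\proj\Lambda)}(f,f'[1])=0.
\]
We call $\theta$ \emph{generic} if it vanishes on the rank vector of $M$, but on no nonzero dimension vector of smaller total dimension.

\begin{introthm}[Theorem \ref{thm:model}]\label{intro:model}
  If $\Lambda$ has a generic tame weight, then $\Lambda$ is the endomorphism algebra of a tilting bundle on an integral scheme $Y$ which is projective and birational over $\Spec R$, with fibres of dimension at most one. If $R$ is Gorenstein and $M$ is modifying, then $Y\to\Spec R$ is crepant.
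\end{introthm}

Nothing is assumed here about the singularities of $R$ beyond normality, or about the characteristic. The two affine charts of $Y$ are obtained by inverting $f$ and $f'$, and the vanishing that defines tameness becomes the vanishing of the first \v Cech cohomology for this cover.

Tame weights can be found through the \emph{silting fan} $\SFan\Lambda\subset\K_0(\proj\Lambda)_\R$, the union of the cones spanned by the summands of 2-term silting complexes. Algebras for which it is dense are called $g$-tame \cite{AY}. We check in Proposition \ref{prop:dense} that all their weights are tame, which gives the following.

\begin{introcor}[Corollary \ref{cor:resolution}]\label{intro:resolution}
  Suppose that the residue field is algebraically closed. Then an NCCR with a dense silting fan is derived equivalent to a projective crepant resolution with fibres of dimension at most one.
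\end{introcor}

\subsection{Results about Gorenstein singularities}

Now let $R$ be Gorenstein. A basic generator has the form $M=R\oplus N$, and it carries the distinguished generic weight
\[
  \theta_M=[\Hom_R(M,N)]-(\rk N)\,[\Hom_R(M,R)].
\]
By a \emph{crepant model} we will always mean one whose fibres have dimension at most one. We do not require it to be normal; see \S\ref{ssec:models} for the definition. Each crepant model $Y$ has a canonical tilting bundle, whose global sections form a modifying generator $M_Y$.

\begin{introthm}[Theorem \ref{thm:image}, Proposition \ref{prop:normal}]\label{intro:image}
  The assignment $Y\mapsto M_Y$ is a bijection
  \[
    \{\text{crepant models of }R\}\xrightarrow{\ \sim\ }\{\text{basic modifying generators $M$ with $\theta_M$ tame}\}.
  \]
  The model of $M$ is normal if and only if an explicit subring of the fraction field of $R$ is normal. This is automatic if $R$ is rational in codimension two.
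\end{introthm}

The condition on the right is linear algebra. It asks for two subspaces $F,F'\subset N/\m N$ of dimension $\rk N$ such that the natural map
\begin{equation}\label{eq:criterion}
  \End_R(N)\longrightarrow\Hom_{R/\m}\bigl(F,(N/\m N)/F'\bigr)
\end{equation}
is surjective. In particular, it can be tested on a normal surface section (Corollary \ref{cor:slice}).

Theorem \ref{intro:image} also lets us recognise cDV singularities from silting theory. For a cDV threefold, the silting fan of a noncommutative minimal model is one of the affine \emph{intersection arrangements} $X_{\Gamma,J}$ of Iyama--Wemyss \cite{IWTits}, as shown there for isolated singularities and by van Garderen \cite{vG} in general. These fans are dense. We prove a converse, valid in every dimension.

\begin{introthm}[Theorem \ref{thm:cDV}]\label{intro:cDV}
  Let $R$ be the completed local ring of a normal Gorenstein complex variety at a singular point, and let $\Lambda=\End_R(M)$ be an NCCR given by a basic generator. The following are equivalent:
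  \begin{enumerate}
    \item $\SFan\Lambda$ is dense;
    \item every weight of $\Lambda$ is tame;
    \item the two weights $\theta_M$ and $-\theta_M$ are tame;
    \item $R$ is a cDV singularity;
    \item $\SFan\Lambda$ is an intersection arrangement $X_{\Gamma,J}$.
  \end{enumerate}
\end{introthm}

A different characterisation of cDV threefolds, by the finiteness of the set of maximal modifying generators, was proposed in \cite{HomMMP}. After twisting by a divisorial ideal, Theorem \ref{intro:cDV} covers every NCCR whose module has a summand of rank one. For the remaining NCCRs we prove only Corollary \ref{intro:resolution}.

Skew group algebras always come from generators, so their $g$-tameness is completely determined.

\begin{introcor}[Corollary \ref{cor:McKay}]
  Let $G\subset\SL_d(\C)$ be a nontrivial finite group. The silting fan of $\C[\![x_1,\ldots,x_d]\!]\rtimes G$ is dense if and only if, after splitting off its fixed subspace, $G$ is conjugate to a subgroup of $\SL_2(\C)$ or of $\SO_3(\C)$.
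\end{introcor}

\section{Tame weights and tilting bundles}\label{sec:tame}

Throughout, $(R,\m)$ is a Noetherian complete local normal domain of dimension $d\geq2$, with infinite residue field $k$ and fraction field $K$, and $X=\Spec R$. We fix a nonzero reflexive module $M=\bigoplus_{i\in I}M_i$ whose indecomposable summands $M_i$ are pairwise non-isomorphic, and put
\[
  \Lambda=\End_R(M)\subset\Sigma=\End_K(M\otimes_RK),\qquad \br=(\rk M_i)_{i\in I},\qquad n=\rk M.
\]
Modules are right modules. We write $e_i\in\Lambda$ for the idempotent of $M_i$, and $P_i=e_i\Lambda=\Hom_R(M,M_i)$. We will often use that a map of reflexive $R$-modules is an isomorphism if it is one in codimension one.

\subsection{Tame weights}

A weight $\theta=\sum_i\theta_i[P_i]\in\K_0(\proj\Lambda)$ can be written uniquely as $[P^0]-[P^1]$, where $P^0$ and $P^1$ have no common summand. For $\bd\in\N^I$ we put $\theta(\bd)=\sum_i\theta_id_i$ and $|\bd|=\sum_id_i$. If $R\to\kappa$ is a map to a field and $W$ is a finite dimensional $\Lambda\otimes_R\kappa$-module, then the value of $\theta$ on the dimension vector $(\dim_\kappa We_i)_i$ is
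\[
  \theta(W)=\dim_\kappa\Hom_\Lambda(P^0,W)-\dim_\kappa\Hom_\Lambda(P^1,W).
\]
The weight is \emph{generic} if $\theta(\br)=0$, and $\theta(\bd)\neq0$ whenever $0<|\bd|<n$. A generic weight exists if and only if the entries of $\br$ have greatest common divisor $1$.

The elements of $H_\theta=\Hom_\Lambda(P^1,P^0)$ are the \emph{presentations} of weight $\theta$. We view them as complexes in degrees $-1$ and $0$. A presentation $f$ acts on any $\Lambda$-module $W$ by
\[
  f^*\colon\Hom_\Lambda(P^0,W)\longrightarrow\Hom_\Lambda(P^1,W).
\]
We say that $W$ is \emph{$f$-divisible} if $f^*$ is surjective, and \emph{$f$-local} if $f^*$ is bijective. The $f$-divisible modules are closed under quotients, extensions and arbitrary direct sums. For two presentations let
\begin{equation}\label{eq:E}
  E(f,f')=\Hom_{\Kb(\proj\Lambda)}(f,f'[1])=H_\theta\big/\bigl(\End_\Lambda(P^0)f+f'\End_\Lambda(P^1)\bigr).
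\end{equation}
This is the cokernel of $f^*$ on the module $\coker f'$, so it vanishes exactly when $\coker f'$ is $f$-divisible. The weight $\theta$ is \emph{tame} if $E(f,f')=0$ for some $f,f'\in H_\theta$. The same definition applies to the quotients of $\Lambda$ by ideals in its radical.

The 2-term silting complexes of $\Lambda$ are insensitive to central reduction, by Eisele--Janssens--Raedschelders \cite{EJR} and Kimura \cite{Kimura}. The same use of Nakayama's lemma applies to tame weights.

\begin{lemma}\label{lem:reduce}
  A weight $\theta$ is tame for $\Lambda$ if and only if it is tame for $\Lambda/\m\Lambda$. If $\theta$ is tame and $\theta(\br)=0$, then there are $f,f'\in H_\theta$ with $E(f,f')=0$ which become isomorphisms over $K$.
\end{lemma}
\begin{proof}
  By \eqref{eq:E}, $E(f,f')$ is a finite $R$-module, and $E(f,f')\otimes_Rk$ is the corresponding space for the reductions of $f$ and $f'$. This proves the first claim. It also shows that we may alter $f$ and $f'$ by elements of $\m H_\theta$. If $\theta(\br)=0$, then some $h\in H_\theta$ is an isomorphism over $K$, and so are $f+th$ and $f'+th$ for all but finitely many $t\in\m$.
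\end{proof}

We call $(f,f')$ a \emph{tame pair} if it has the properties in the lemma.

\subsection{Inverting a presentation}

Write $P^j=\eps_j\Lambda^m$ for idempotent matrices $\eps_0,\eps_1\in\Mat_m(\Lambda)$. A presentation is then a matrix $f\in\eps_0\Mat_m(\Lambda)\eps_1$. We identify $\Hom_\Lambda(P^j,W)$ with the space of row vectors $W^m\eps_j$, so that $f^*$ is right multiplication by $f$. If $f$ is an isomorphism over $K$, there is a unique $f^{-1}\in\eps_1\Mat_m(\Sigma)\eps_0$ with $ff^{-1}=\eps_0$ and $f^{-1}f=\eps_1$. We let
\[
  \Lambda_f\subset\Sigma
\]
be the subring generated by $\Lambda$ and the entries of $f^{-1}$. It is the image in $\Sigma$ of the universal localisation at $f$ \cite{Schofield}. Its centre is $B_f=\Lambda_f\cap K$.

Tameness has a simple meaning for these rings.

\begin{lemma}\label{lem:sum}
  If $(f,f')$ is a tame pair, then $\Lambda_{f'}\Lambda_f=\Lambda_f+\Lambda_{f'}$.
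\end{lemma}
\begin{proof}
  We first show that $\Lambda_{f'}/\Lambda$ is $f$-divisible. Let $\Lambda'/\Lambda$ be its largest $f$-divisible submodule, so that $\Lambda_{f'}/\Lambda'$ has no nonzero $f$-divisible submodule. For a row $w\in(\Lambda')^m$ we have $(wf'^{-1})f'=w\eps_1\in(\Lambda')^m$. Hence $wf'^{-1}$ defines a homomorphism $\coker f'\to\Lambda_{f'}/\Lambda'$. As $\coker f'$ is $f$-divisible this homomorphism is zero, that is, $wf'^{-1}\in(\Lambda')^m$. Thus $\Lambda'$ is stable under right multiplication by $\Lambda$ and by each entry of $f'^{-1}$. It contains $1$, so $\Lambda'=\Lambda_{f'}$.

  Put $S=\Lambda_f+\Lambda_{f'}$. Then $S/\Lambda_f$ is a quotient of $\Lambda_{f'}/\Lambda$, and is therefore $f$-divisible. Given $w\in S^m$ we can thus write $w\eps_1=vf+a$ with $v\in S^m\eps_0$ and $a\in\Lambda_f^m$. It follows that
  \[
    wf^{-1}=v+af^{-1}\in S^m.
  \]
  So $S$ is a right $\Lambda_f$-module containing $\Lambda_{f'}$, which gives $\Lambda_{f'}\Lambda_f\subset S$. The other inclusion is clear.
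\end{proof}

Genericity, on the other hand, makes each of the two rings geometric.

\begin{lemma}\label{lem:azumaya}
  Let $\theta$ be generic and let $f\in H_\theta$ be an isomorphism over $K$. Then $\Lambda_f$ is an Azumaya algebra of degree $n$ over $B_f$, and $B_f$ is a finitely generated $R$-algebra.
\end{lemma}
\begin{proof}
  Since $K\Lambda_f=\Sigma$, the ring $\Lambda_f$ is prime of PI degree $n$. By the Artin--Procesi theorem \cite[13.7.14]{MR} it is Azumaya unless it has a simple quotient of PI degree less than $n$. Such a quotient is a central simple algebra over a field, so it gives a nonzero $\Lambda_f\otimes_R\kappa$-module $W$ of dimension less than $n$ over some field $\kappa$. Every $\Lambda_f$-module is $f$-local, so $\theta(W)=0$. This contradicts genericity.

  The ring $\Lambda_f$ is now finite over $B_f$, and it is finitely generated as an $R$-algebra. The last claim follows from the Artin--Tate lemma \cite[13.9.10]{MR}.
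\end{proof}

Fix a generic weight $\theta$ with a tame pair $(f,f')$. Under the equivalence $\proj\Lambda\simeq\add M$, the element $f^{-1}f'$ is an automorphism of a $K$-vector space. Let
\[
  u=\det(f^{-1}f')\in K^\times.
\]
This is the reduced norm of an element of the Azumaya algebra $\eps_1\Mat_m(\Lambda_f)\eps_1$. Therefore $u\in B_f$, and $f^{-1}f'$ is invertible over $\Lambda_f[u^{-1}]$. Exchanging $f$ and $f'$ gives $u^{-1}\in B_{f'}$, and
\begin{equation}\label{eq:overlap}
  \Lambda_f[u^{-1}]=\Lambda_{f'}[u],\qquad B_f[u^{-1}]=B_{f'}[u].
\end{equation}
Indeed, both sides of the first equality are the ring generated by $\Lambda_f$ and $\Lambda_{f'}$, and the second follows by taking centres.

The next lemma will give properness. The choice of lattice in its proof is a version of Langton's argument \cite{Langton}.

\begin{lemma}\label{lem:finite}
  The ring $B_f$ is finite over $R[u]$, and $B_{f'}$ is finite over $R[u^{-1}]$.
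\end{lemma}
\begin{proof}
  Let $O$ be a discrete valuation ring of $K$ containing $R$, with valuation $v$, uniformiser $\varpi$ and residue field $\kappa$. The simple $\Sigma$-module contains $\Lambda$-stable $O$-lattices $\cL$, because $\Lambda$ is finite over $R$. Let $\ell_f(\cL)$ be the length of the cokernel of $f^*$ on $\cL$. Comparing determinants,
  \begin{equation}\label{eq:lengths}
    \ell_{f'}(\cL)=\ell_f(\cL)+v(u).
  \end{equation}
  For a $\Lambda$-stable lattice $\cL'$ with $\varpi\cL\subset\cL'\subset\cL$, the snake lemma gives
  \[
    \ell_f(\cL')=\ell_f(\cL)+\theta(\cL/\cL').
  \]
  Choose $\cL$ with $\ell_f(\cL)$ minimal and put $W=\cL/\varpi\cL$, which has dimension vector $\br$. Then $\theta$ is nonnegative on the quotients of $W$. By genericity, $\theta(L)<0$ for every $\Lambda\otimes_R\kappa$-submodule $L$ other than $0$ and $W$.

  We claim that $W$ is $f$-local or $f'$-local. If it is not $f'$-local, then $f'^*$ is not injective on $W$, since $\theta(W)=0$. The sum $L$ of the images of all maps $\coker f'\to W$ is then a nonzero $\Lambda\otimes_R\kappa$-submodule. It is $f$-divisible, so $\theta(L)\geq0$ and $L=W$. Hence $W$ is $f$-divisible, and so $f$-local.

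  By the claim, one of $\ell_f(\cL)$ and $\ell_{f'}(\cL)$ vanishes. If $u\in O$, then \eqref{eq:lengths} forces $\ell_f(\cL)=0$. In that case $\cL$ is stable under $\Lambda_f$, and $B_f\subset O$. The integral closure of the Noetherian domain $R[u]$ in $K$ is the intersection of the discrete valuation rings of $K$ containing it. So $B_f$ is integral over $R[u]$, and it is finite by Lemma \ref{lem:azumaya}. In the same way $u^{-1}\in O$ forces $B_{f'}\subset O$, which proves the second statement.
\end{proof}

\subsection{The model attached to a tame weight}

By \eqref{eq:overlap} the affine schemes $Y_f=\Spec B_f$ and $Y_{f'}=\Spec B_{f'}$ glue to an integral scheme
\[
  Y=Y_f\cup Y_{f'},\qquad \pi\colon Y\longrightarrow X,
\]
and $\Lambda_f$ and $\Lambda_{f'}$ glue to an Azumaya algebra $\cA$ on $Y$.

Recall that a vector bundle $\cV$ is \emph{tilting} if $\Ext^i_Y(\cV,\cV)=0$ for $i>0$, and $\RHom_Y(\cV,-)$ kills no nonzero object in the derived category of quasi-coherent sheaves. When $Y$ is projective over $X$, this functor is then an equivalence, and it restricts to $\Db(\coh Y)\simeq\Db(\md\End_Y(\cV))$ \cite[Theorem 7.6]{HVdB}. For $R$ Gorenstein, $M$ is \emph{modifying} if $\Lambda$ is a maximal Cohen--Macaulay $R$-module, and $\Lambda$ is an NCCR if it also has finite global dimension.

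\begin{theorem}\label{thm:model}
  Let $\theta$ be a generic tame weight and let $\pi\colon Y\to X$ be as above.
  \begin{enumerate}
    \item The morphism $\pi$ is projective and birational, its fibres have dimension at most one, and $\mathbf R\pi_*\cO_Y=\cO_X$.
    \item There is a vector bundle $\cV$ with $\cA\simeq\cEnd(\cV)$. Every such bundle is tilting, and $\End_Y(\cV)\simeq\Lambda$.
    \item If $R$ is Gorenstein and $M$ is modifying, then $\pi^!\cO_X\simeq\cO_Y$.
    \item If $\Lambda$ has finite global dimension, then $Y$ is regular.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (1) By Lemma \ref{lem:finite} the function $u$ defines a finite morphism $Y\to\PP^1_R$. So $\pi$ is projective with fibres of dimension at most one. It is birational because $R\subset B_f\subset K$. As $R$ is normal, $\HH^0(Y,\cO_Y)=R$ and $\pi$ is an isomorphism over the points of codimension one.

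  The cohomology of $\cA$ is computed by the \v Cech complex
  \[
    \Lambda_f\oplus\Lambda_{f'}\longrightarrow\Lambda_{f'}[u].
  \]
  This map is onto by Lemma \ref{lem:sum}, since $\Lambda_{f'}[u]\subset\Lambda_{f'}\Lambda_f$. Its kernel is a subring of $\Sigma$ which contains $\Lambda$ and is finite over $R$. The endomorphism ring of a reflexive module over a normal domain is a maximal order, so the kernel is $\Lambda$. We have shown that
  \begin{equation}\label{eq:RGamma}
    \RG(Y,\cA)=\Lambda.
  \end{equation}
  The reduced trace $\cA\to\cO_Y$ is surjective and $\HH^1(Y,-)$ is right exact. Hence $\HH^1(Y,\cO_Y)=0$.

  (2) The algebra $e_i\cA e_i$ is Azumaya of degree $\rk M_i$, with the same Brauer class as $\cA$. This class is therefore killed by each $\rk M_i$. These ranks are coprime because $\theta$ is generic, so $\cA\simeq\cEnd(\cV)$ for some vector bundle $\cV$. In view of \eqref{eq:RGamma}, it remains to show that $\cV$ generates.

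  Suppose that $\RHom_Y(\cV,\cF)=0$. Fix an integer $j$, and let $W$ and $W'$ be the sections of the $\cA$-module $\cV^*\otimes\mathcal H^j(\cF)$ over $Y_f$ and $Y_{f'}$. The Mayer--Vietoris sequence shows that
  \begin{equation}\label{eq:MV}
    W\oplus W'\longrightarrow W[u^{-1}]=W'[u]
  \end{equation}
  is an isomorphism of $\Lambda$-modules. The target is $f'$-local, so $W$ is $f'$-local too. Hence $f^{-1}f'$ acts bijectively on $\Hom_\Lambda(P^1,W)$.

  Locally on $Y_f$ this says that a square matrix of functions with determinant $u$ acts bijectively on a direct sum of copies of the sheaf $\mathcal H^j(\cF)$. The entries of the matrix are central in the endomorphism ring of that sheaf, so the same is true for its inverse. It follows that $u$ acts bijectively on $W$. Thus $W=W[u^{-1}]$, and \eqref{eq:MV} gives $W'=0$. By symmetry $W=0$, and so $\cF=0$.

  (3) The isomorphism $\mathbf R\pi_*\cO_Y=\cO_X$ is adjoint to a map $c\colon\cO_Y\to\pi^!\cO_X$, which is invertible wherever $\pi$ is. Since $\cA\simeq\cA^*$ and $\Lambda$ is maximal Cohen--Macaulay, Grothendieck duality gives
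  \[
    \RG(Y,\cA\otimes\pi^!\cO_X)\simeq\RHom_R(\Lambda,R)=\Hom_R(\Lambda,R).
  \]
  So $\RG(Y,\cA\otimes c)$ is a map between reflexive modules which is invertible in codimension one, and hence invertible. Because $\cV$ generates, $\cV\otimes c$ is an isomorphism, and then so is $c$.

  (4) Every object of $\Db(\md\Lambda)$ is perfect. By (2) the same holds for $\Db(\coh Y)$.
\end{proof}

\subsection{Tameness from the silting fan}

In this subsection $k$ is algebraically closed and $A=\Lambda/\m\Lambda$. We use the following invariance of the silting fan, which van Garderen derives from Kimura's reduction theorem \cite{Kimura}.

\begin{prop}[{\cite[Proposition 2.11]{vG}}]\label{prop:fan}
  For each ideal $\mathfrak a\subset\m$, reduction modulo $\mathfrak a$ identifies $\SFan\Lambda$ with $\SFan(\Lambda/\mathfrak a\Lambda)$.
\end{prop}

Together with Lemma \ref{lem:reduce}, this lets us compare density and tameness over the finite dimensional algebra $A$. Until the end of the proof of Proposition \ref{prop:dense}, presentations and modules are taken over $A$. We write $\rep(\bd)$ for the variety of $A$-modules of dimension vector $\bd$, and
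\[
  e(\theta)=\min\{\dim_kE(f,f')\mid f,f'\in H_\theta\}.
\]
The minimum is attained on a dense open set.

Let $\theta(\bd)=0$ and let $S\subset\rep(\bd)$ be an irreducible locally closed subvariety. Define $I_\theta(S)$ to be the variety of tuples $(f,f',W,q,\iota)$ with
\[
  f,f'\in H_\theta,\quad W\in S,\quad q\in\Hom_A(P^0,W),\quad\iota\in\Hom_A(P^1,W)^*,
\]
subject to $qf'=0$ and $\iota\circ f^*=0$. We call $S$ a \emph{test family} for $\theta$ if:
\begin{itemize}
  \item every $W\in S$ is $h$-local for some, and hence for general, $h\in H_\theta$;
  \item $I_\theta(S)$ has an irreducible component of dimension $2\dim H_\theta+\dim S$ which dominates $H_\theta\times H_\theta$, and at whose general point $q$ is surjective and $\iota\neq0$.
\end{itemize}

\begin{lemma}\label{lem:growth}
  If $\theta$ has a test family, then $e(s\theta)\geq s^2$ for all $s\geq1$.
\end{lemma}
\begin{proof}
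  Let $S$ be a test family. The given component has a dense open subset $U$, open in $I_\theta(S)$, on which $q$ is surjective, $\iota\neq0$, and the fibres over $H_\theta\times H_\theta$ have dimension $\dim S$. Choose general presentations $f_1,\ldots,f_s,f'_1,\ldots,f'_s\in H_\theta$. For each pair $(i,j)$ there is then a point
  \[
    z_{ij}=(f_i,f'_j,W_{ij},q_{ij},\iota_{ij})\in U
  \]
  such that $W_{ij}$ is $f_l$-local for $l\neq i$ and $f'_l$-local for $l\neq j$. Indeed, these conditions define a nonempty open subset of $U\times H_\theta^{2s-2}$, which dominates $H_\theta^{2s}$.

  Let $Z$ be the fibre product of $s^2$ copies of $I_{s\theta}(S)$ over $H_{s\theta}\times H_{s\theta}$. In each copy, the number of equations is equal to the number of coordinates of $(q,\iota)$. Hence every component of $Z$ has dimension at least $2\dim H_{s\theta}+s^2\dim S$.

  Placing $q_{ij}$ on the $j$th summand and $\iota_{ij}$ on the $i$th summand, we obtain a point $z\in Z$ over $(\bigoplus_lf_l,\bigoplus_lf'_l)$. Over this pair, and for $W$ near $W_{ij}$, the equations force $q$ and $\iota$ to vanish on all the other summands. So near $z$ the fibre of $Z$ is the product of the fibres of $U$ through the $z_{ij}$, and has dimension $s^2\dim S$. Any component $Z_0$ of $Z$ through $z$ therefore dominates $H_{s\theta}\times H_{s\theta}$.

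  A point of $Z$ over $(f,f')$ gives $s^2$ linear forms $h\mapsto\iota(qh)$ on $H_{s\theta}$, and by \eqref{eq:E} they descend to $E(f,f')$. At $z$ these forms are nonzero and depend on distinct blocks of $h$. They are thus linearly independent at $z$, and hence on a dense open subset of $Z_0$. So $\dim E(f,f')\geq s^2$ for a general pair.
\end{proof}

In the next proof, the use of a minimal image and the formula for the weight $\vartheta$ are taken from Mousavand--Paquette \cite[Proposition 2.4]{MP}, who treat a single presentation. The dimension counts are of the kind used in \cite{DF,MP}.

\begin{lemma}\label{lem:test}
  If some weight of $A$ is not tame, then some weight of $A$ has a test family.
\end{lemma}
\begin{proof}
  Let $e(\theta)>0$ and write $H=H_\theta$. With $\nu$ the Nakayama functor, we have $\Hom_A(P^1,W)^*=\Hom_A(W,\nu P^1)$, and the cokernel of $f^*$ on $W$ is dual to $\Hom_A(W,\ker\nu f)$. So for every pair $(f,f')$ there is a nonzero map $\coker f'\to\ker\nu f$.

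  For $\bd\neq0$, let $I(\bd)$ be the variety of tuples $(f,f',W,q,\iota)$ with $W\in\rep(\bd)$, with $q\colon P^0\to W$ surjective and $\iota\colon W\to\nu P^1$ injective, and with $qf'=0$ and $\nu(f)\iota=0$. Finitely many of these varieties are nonempty, and their images cover $H\times H$. Choose $|\bd|$ minimal such that a component $I_0$ of $I(\bd)$ dominates $H\times H$.

  Put $b_j=\dim\Hom_A(P^j,W)$. As $q$ is surjective and $\iota$ is injective, the equations impose $b_0+b_1$ independent linear conditions on $(f,f')$. So $I(\bd)$ is a vector bundle of rank $2\dim H-b_0-b_1$ over an open subset of $\rep(\bd)\times k^{b_0+b_1}$. It follows that $I_0$ is the full preimage of a component $Z$ of $\rep(\bd)$, and that
  \begin{equation}\label{eq:dim}
    \dim I_0=2\dim H+\dim Z.
  \end{equation}

  Take a general point of $I_0$, and a submodule $0\neq L\subsetneq W$. By minimality of $|\bd|$ there is no nonzero map $\coker f'\to L$ and no nonzero map $W/L\to\ker\nu f$. In other words $f'^*$ is injective on $L$ and $f^*$ is surjective on $W/L$, so that
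  \begin{equation}\label{eq:signs}
    \theta(L)\leq0\leq\theta(W/L).
  \end{equation}

  \emph{Case 1: both are equalities for some $L$.} Then $\theta(\bd)=0$, the module $L$ is $f'$-local, and $W/L$ is $f$-local. So $W$ is $h$-local for general $h\in H$. The modules in $Z$ with this property form a nonempty open set $S$, which is a test family for $\theta$ by \eqref{eq:dim}.

  \emph{Case 2: for every $L$, one inequality in \eqref{eq:signs} is strict.} The weight $\vartheta=|\bd|\,\theta-\theta(\bd)[A]$ vanishes on $W$, and
  \[
    \vartheta(L)=\dim(W/L)\,\theta(L)-\dim(L)\,\theta(W/L)<0.
  \]
  So $W$ is $\vartheta$-stable, and hence so is the general module in $Z$. The group $\GL(\bd)\times k^\times$ acts freely on the fibres of $I_0\to H\times H$, by changing the basis of $W$ and rescaling $\iota$. By \eqref{eq:dim}, $\dim Z\geq\dim\GL(\bd)+1$, so the orbits of stable modules have codimension at least two in $Z$. Using a geometric quotient of an open subset of $Z$, we find an irreducible surface $S\subset Z$ of $\vartheta$-stable modules which meets each orbit in a finite set.

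  Fix $t>|\bd|^2$. We show that $S$ is a test family for $t\vartheta$. From now on $P^0$, $P^1$ and $H$ refer to this weight. For a module $L$, let $\Omega(L)\subset H$ be the set of $h$ such that $\coker h$ has a quotient isomorphic to $L$. The pairs $(h,q)$, with $q\colon P^0\to L$ surjective and $qh=0$, form a variety which is empty or irreducible of dimension $\dim H+t\vartheta(L)$. The automorphisms of $L$ act freely on its fibres over $H$, so
  \[
    \operatorname{codim}\Omega(L)\geq\dim\End_A(L)-t\vartheta(L).
  \]
  The submodules of a fixed module of dimension at most $2|\bd|$ form a variety of dimension at most $|\bd|^2$. The same count in families shows that the union of the $\Omega(L)$, over those submodules with $\vartheta(L)<0$, has codimension at least two.

  For $W\in S$, let $\Delta_W\subset H$ be the zero set of the determinant of $h^*$ on $W$. This determinant is homogeneous of positive degree: otherwise $\vartheta$ would vanish on all composition factors, and $S$ would consist of simple modules. Also $\Delta_W$ is the union of the $\Omega(L)$ for $0\neq L\subset W$. By the estimates above, $\Delta_W$ is an irreducible hypersurface in which $\Omega(W)$ is dense. For general $h\in\Delta_W$ the surjections $\coker h\to W$ form a variety of dimension one, so the kernel of $h^*$ on $W$ is a line spanned by a surjection.

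  Let $W,W'\in S$ be non-isomorphic. A submodule of $W\oplus W'$ which maps onto both summands is either the whole module or has negative value under $\vartheta$. As $\dim\End_A(W\oplus W')=2$, the set $\Omega(W)\cap\Omega(W')$ has codimension at least two. Hence $\Delta_W\neq\Delta_{W'}$.

  Now consider
  \[
    T=\{(h,h',W)\in H\times H\times S\mid h,h'\in\Delta_W\}.
  \]
  It is cut out by two equations and has irreducible fibres of codimension two over $S$, so it is irreducible of dimension $2\dim H$. The fibre product $T\times_{H\times H}T$ maps to $S\times S$. Its fibres have dimension at most $2\dim H-4$ over non-isomorphic pairs, and dimension $2\dim H-2$ over the isomorphic pairs, which form a set of dimension two. So the fibre product has dimension at most $\dim T$. This means that $T\to H\times H$ is generically finite, and therefore dominant.

  On a dense open subset of $T$, both $h^*$ and $h'^*$ have corank one and the kernel of $h'^*$ is spanned by a surjection. Over this subset, the tuples with $q\neq0$ and $\iota\neq0$ form an irreducible open subset of $I_{t\vartheta}(S)$ of dimension $2\dim H+2$. Its closure is the required component.
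\end{proof}

\begin{prop}\label{prop:dense}
  If $k$ is algebraically closed and $\SFan\Lambda$ is dense, then every weight of $\Lambda$ is tame.
\end{prop}
\begin{proof}
  By Lemma \ref{lem:reduce} and Proposition \ref{prop:fan} we may work over $A$. If some weight is not tame, Lemmas \ref{lem:growth} and \ref{lem:test} give a weight $\theta$ with $e(s\theta)\geq s^2$ for all $s$.

  Fix a norm on $\K_0(\proj A)_\R$ and let $\epsilon>0$. The fan is dense and its cones are rational, so there are $s\geq1$ and a 2-term presilting complex $T$ such that $\eta=s\theta-[T]$ has norm at most $\epsilon s$. We may assume that the two terms of $T$ have no common summand \cite[Proposition 2.5]{AIR}. Take any $h\in H_\eta$ and put $F=T\oplus h$. Since $T$ is presilting,
  \[
    \dim\Hom_{\Kb(\proj A)}(F,F[1])\leq c\,\bigl(2\|[T]\|\,\|\eta\|+\|\eta\|^2\bigr)\leq c\,\epsilon\,(2\|\theta\|+3\epsilon)\,s^2
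  \]
  for a constant $c$ depending only on $A$ and the norm.

  The complex $F$ lies in $\Hom_A(P^1\oplus Q,P^0\oplus Q)$, where $P^0,P^1$ belong to $s\theta$ and $Q$ is projective. A general element of this space is invertible on $Q$, and so is homotopy equivalent to an element of $H_{s\theta}$. By semicontinuity the displayed bound also holds for $e(s\theta)$. For small $\epsilon$ this is a contradiction.
\end{proof}

\begin{cor}\label{cor:resolution}
  Let $R$ be Gorenstein with algebraically closed residue field, and let $\Lambda=\End_R(M)$ be an NCCR with a dense silting fan. Then $\Lambda$ is derived equivalent to a projective crepant resolution of $X$ with fibres of dimension at most one.
\end{cor}
\begin{proof}
  The $\Lambda$-module $\Hom_R(M,R)$ has rank $n$ over $R$, and $P_i$ has rank $n\cdot\rk M_i$. A finite projective resolution therefore expresses $1$ as an integral combination of the $\rk M_i$. So there is a generic weight. It is tame by Proposition \ref{prop:dense}, and Theorem \ref{thm:model} applies.
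\end{proof}

\section{Application to Gorenstein singularities}\label{sec:gor}

From here on $R$ is also Gorenstein, and $M$ is a \emph{generator}, meaning that it has $R$ as a summand. We write $M=R\oplus N$, with $r=\rk N$ and $e_0$ the idempotent of the summand $R$. A modifying generator is maximal Cohen--Macaulay, because $M=\Lambda e_0$.

We first recall how a crepant model gives a modifying generator. We then find all generators that arise in this way, and finally apply the answer to both $M$ and $M^*=\Hom_R(M,R)$ in order to recognise cDV singularities.

\subsection{Crepant models}\label{ssec:models}

A \emph{crepant model} of $R$ is a projective birational morphism $\pi\colon Y\to X$ from an integral scheme, with fibres of dimension at most one, such that
\[
  \mathbf R\pi_*\cO_Y=\cO_X\qquad\text{and}\qquad\pi^!\cO_X\simeq\cO_Y.
\]
Such a $Y$ is Gorenstein. We consider crepant models up to isomorphism over $X$. The normal ones are the objects of the category $\mathsf{Crep}_1(R)$ of \cite{Tomonaga}, where it is shown that for these the first condition follows from the second.

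By \cite[\S3.2]{VdBFlops} every crepant model has a globally generated tilting bundle with $\cO_Y$ as a summand. Removing repeated summands gives a basic one, which we denote by $\cP_Y=\cO_Y\oplus\cN$. It is unique by the following standard lemma, compare \cite{VdBFlops,Tomonaga}.

\begin{lemma}\label{lem:unique}
  A globally generated vector bundle $\cG$ on $Y$ with $\HH^1(Y,\cG^*)=0$ lies in $\add\cP_Y$.
\end{lemma}
\begin{proof}
  Choose a map $\cP_Y^a\to\cG$ which is surjective on $\Hom_Y(\cP_Y,-)$. It is onto, and its kernel $\cK$ has $\Ext^{1}_Y(\cP_Y,\cK)=0$. The tilting equivalence gives $\cK\simeq\Hom_Y(\cP_Y,\cK)\otimes_{\End(\cP_Y)}\cP_Y$, so $\cK$ is globally generated. The functor $\Ext^1_Y(\cG,-)$ is right exact and vanishes on $\cO_Y$. Hence $\Ext^1_Y(\cG,\cK)=0$ and the surjection splits.
\end{proof}

Put $M_Y=\HH^0(Y,\cP_Y)$. Grothendieck duality gives
\[
  \RHom_R(\End_Y(\cP_Y),R)\simeq\End_Y(\cP_Y),
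\]
so $\End_Y(\cP_Y)$ and its summand $M_Y$ are maximal Cohen--Macaulay. The map $\End_Y(\cP_Y)\to\End_R(M_Y)$ is invertible in codimension one, and hence invertible. Thus $M_Y$ is a basic modifying generator. On normal models, $Y\mapsto M_Y$ is the Auslander--McKay embedding of \cite{Tomonaga}.

\subsection{The image of the Auslander--McKay embedding}

For a basic generator $M=R\oplus N$, consider the weight
\[
  \theta_M=[\Hom_R(M,N)]-r\,[P_0].
\]
We have $\theta_M(\bd)=|\bd|-nd_0$, so $\theta_M$ is generic. Its presentations are the maps $f\colon R^r\to N$. By \eqref{eq:E} it is tame if and only if there are $f,f'$ with
\[
  \Hom_R(R^r,N)=\End_R(N)f+f'\End_R(R^r).
\]
This is an open condition on the reductions of $f$ and $f'$ modulo $\m$, which we may therefore take to be injective. Letting $F$ and $F'$ be their images, we get the criterion \eqref{eq:criterion}.

Let $\Bl_NX$ be the blow-up of $N$: the closure of the generic point of $X$ in the scheme of locally free quotients of $N$ of rank $r$. If $f\colon R^r\to N$ is injective, it gives a basis of $N\otimes_RK$. We write
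\[
  R[N/f]\subset K
\]
for the $R$-algebra generated by the coordinates of the elements of $N$ in this basis. Its spectrum is the open subset of $\Bl_NX$ on which $f$ is a frame of the universal quotient.

It was known that a model with a suitable tilting bundle can be recovered from it, as a moduli space \cite{Karmazyn} or as a blow-up \cite{Tomonaga}. The new part of the next theorem is the existence of the model.

\begin{theorem}\label{thm:image}
  The assignment $Y\mapsto M_Y$ is a bijection from the crepant models of $R$ to the isomorphism classes of basic modifying generators $M$ for which $\theta_M$ is tame. Its inverse sends $M=R\oplus N$ to $\Bl_NX$.
\end{theorem}
\begin{proof}
  Let $Y$ be a crepant model and $M=M_Y$, so that $N=\HH^0(Y,\cN)$. Since $\cN$ is globally generated and $k$ is infinite, for any finite set of closed points there is a map $\cO_Y^r\to\cN$ which is invertible at all of them. Choose $f$ to be invertible at some point of each component of the closed fibre. Then $f$ degenerates at only finitely many points of that fibre, and we choose $f'$ to be invertible at these points.

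  Every nonempty closed subset of $Y$ meets the closed fibre, so the complexes $f$ and $f'$ have disjoint supports on $Y$. Under the tilting equivalence they correspond to presentations of weight $\theta_M$. Therefore $E(f,f')=0$, and $\theta_M$ is tame.

  Conversely, let $M$ be a basic modifying generator with $\theta_M$ tame, and choose a tame pair $(f,f')$. Theorem \ref{thm:model} produces a crepant model $Y'=Y_f\cup Y_{f'}$. As $e_0\cA e_0=\cO_{Y'}$, we can take
  \[
    \cV=\cA e_0=\cO_{Y'}\oplus(1-e_0)\cA e_0,
  \]
  and then $\HH^0(Y',\cV)=\Lambda e_0=M$. The second summand has the frame $f$ over $Y_f$ and the frame $f'$ over $Y_{f'}$. So $\cV$ is globally generated, which gives $\cV\simeq\cP_{Y'}$ and $M_{Y'}\simeq M$.

  We next identify $Y'$. The module $\Lambda_fe_0=B_f\oplus f(B_f^r)$ contains $N$, so $B=R[N/f]$ is contained in $B_f$. On the other hand $BM=B\oplus f(B^r)$ is stable under $\Lambda$ and under the coordinate functions that make up $f^{-1}$. It is thus stable under $\Lambda_f$, and $B_f\subset B$. Hence
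  \begin{equation}\label{eq:chart}
    B_f=R[N/f],
  \end{equation}
  and likewise for $f'$. So $Y'$ is an open subscheme of $\Bl_NX$. Being proper over $X$, it is all of $\Bl_NX$.

  Finally, let $Y$ be any crepant model with $M_Y\simeq M$. The quotient $\pi^*N\to\cN$ defines a morphism $\rho\colon Y\to Y'$ with $\rho^*\cV\simeq\cP_Y$. Both bundles are tilting with endomorphism algebra $\Lambda$, so $\mathbf L\rho^*$ and $\mathbf R\rho_*$ are inverse equivalences. In particular $\rho_*\cO_Y=\cO_{Y'}$. If two distinct closed points had the same image, the pushforwards of their structure sheaves would admit a nonzero map, which is impossible. So $\rho$ is finite, and therefore an isomorphism.
\end{proof}

To obtain the image of $\mathsf{Crep}_1(R)$ it remains to say which of these models are normal.

\begin{prop}\label{prop:normal}
  Let $M=R\oplus N$ be a basic modifying generator, and let $(f,f')$ be a tame pair of weight $\theta_M$. The corresponding model $Y$ is normal if and only if $R[N/f]$ is normal. This holds whenever $R_\p$ has a rational singularity for every prime $\p$ of height two.
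\end{prop}
\begin{proof}
  As $Y$ is Gorenstein, normality is a condition at its points $y$ of codimension one. Let $\p=\pi(y)$. By the dimension formula, either $\p$ has height one, in which case $\cO_{Y,y}=R_\p$ is regular, or $\p$ has height two and $y$ is the generic point of a curve in the fibre over $\p$. The complement of $Y_f$ is finite over $X$, so all points of the second kind lie in $Y_f$. With \eqref{eq:chart} this proves the first statement.

  For the second, localise at a prime $\p$ of height two and let $\widetilde Y\to Y$ be the normalisation. Since $\omega_Y\simeq\cO_Y$, the pushforward of $\omega_{\widetilde Y}$ is the conductor $\mathfrak c\subset\cO_Y$. Up to a unit, the trace map $\HH^0(\widetilde Y,\omega_{\widetilde Y})\to R_\p$ is the inclusion of $\HH^0(Y,\mathfrak c)$. For a rational singularity the trace map is onto \cite{LT}. Hence $1\in\mathfrak c$ and $\widetilde Y=Y$.
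\end{proof}

So if $R$ is rational in codimension two, for instance an isolated singularity of dimension at least three, then tameness of $\theta_M$ alone describes the image of $\mathsf{Crep}_1(R)$. In general the normality condition cannot be dropped.

\begin{example}
  If $N$ has rank one, then $\End_R(N)=R$, and $\theta_M$ is tame exactly when $N$ is generated by two elements. Take general quadratic forms $a,b,c,e$ and put
  \[
    R=\C[\![x,y,z]\!]/(ae-bc),\qquad N=\coker\begin{pmatrix}a&b\\c&e\end{pmatrix}.
  \]
  This is the cone over a smooth plane quartic, and $R\oplus N$ is a modifying generator with tame weight. Its model is the complete intersection $sa+tc=sb+te=0$ in $\PP^1\times\Spec\C[\![x,y,z]\!]$. It is singular along the whole exceptional curve, and so is not normal.
\end{example}

Because the criterion lives on the closed fibre, it is compatible with taking sections. Other properties of modifying modules are compared in this way by Enomoto \cite{Enomoto}.

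\begin{cor}\label{cor:slice}
  Let $\overline R=R/\mathfrak a$ be a normal domain of dimension at least two, where $\mathfrak a$ is generated by a regular sequence. If $M$ is a basic modifying generator, then so is $\overline M=M/\mathfrak aM$, and $\Lambda/\mathfrak a\Lambda\simeq\End_{\overline R}(\overline M)$. Moreover, $M$ comes from a crepant model of $R$ if and only if $\overline M$ comes from a crepant model of $\overline R$.
\end{cor}
\begin{proof}
  Both $\overline M$ and $\Lambda/\mathfrak a\Lambda$ are maximal Cohen--Macaulay over $\overline R$. At a point of codimension at most one in $\Spec\overline R$, the ring $R$ is regular and so $M$ is free. Hence $\Lambda/\mathfrak a\Lambda\to\End_{\overline R}(\overline M)$ is an isomorphism, and ranks are preserved. As $\mathfrak a\Lambda$ lies in the radical, $\overline M$ is basic. The last claim now follows from Lemma \ref{lem:reduce} and Theorem \ref{thm:image}.
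\end{proof}

\subsection{Compound Du Val singularities}

A complete local $\C$-algebra $R$ of dimension $d\geq2$ is \emph{compound Du Val} if its quotient by some regular sequence of length $d-2$ is a Du Val surface singularity. To recognise these rings, we first show that tameness controls syzygies.

\begin{lemma}\label{lem:hypersurface}
  Let $M$ be a basic modifying generator. If $\theta_M$ is tame, then the syzygy $\Omega_RM$ lies in $\add M^*$. If both $\theta_M$ and $-\theta_M$ are tame and $\Lambda$ is an NCCR, then $R$ is a hypersurface.
\end{lemma}
\begin{proof}
  Let $Y$ be the model of $M$. A minimal surjection $R^a\to M$ gives an exact sequence of vector bundles
  \[
    0\to\cK\to\cO_Y^a\to\cP_Y\to0
  \]
  with $\HH^0(Y,\cK)=\Omega_RM$ and $\HH^1(Y,\cK)=0$. The dual $\cK^*$ is globally generated, so it lies in $\add\cP_Y$ by Lemma \ref{lem:unique}. Since $\HH^0(Y,\cP_Y^*)=e_0\Lambda=M^*$, the first claim follows.

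  Dualising turns the presentations $N\to R^r$ of weight $-\theta_M$ into the presentations $R^r\to N^*$ of weight $\theta_{M^*}$. So if $-\theta_M$ is tame then $\theta_{M^*}$ is tame, and $\Omega_R(M^*)\in\add M$. Over a Gorenstein complete local ring, the syzygy of an indecomposable non-free maximal Cohen--Macaulay module is again indecomposable and non-free. Thus $\Omega_R$ preserves the finite set of indecomposable non-free summands of $M\oplus M^*$, and $M$ has bounded Betti numbers.

  If $\Lambda$ is an NCCR, then $\Hom_R(M,k)$ has a finite projective resolution. Multiplying it by $e_0$ gives a finite resolution of $k$ by modules in $\add M$. So $k$ has bounded Betti numbers, and this forces $R$ to be a hypersurface \cite[\S8.1]{Avramov}.
\end{proof}

We need two results from the literature. The first concerns surfaces. Let $\overline R$ be a Du Val singularity with extended Dynkin diagram $\Gamma$. By the McKay correspondence, a basic reflexive $\overline R$-module is given by a set $J$ of vertices of $\Gamma$, and its endomorphism algebra is the corner $e_J\Pi e_J$ of the completed preprojective algebra of $\Gamma$. The intersection arrangement $X_{\Gamma,J}$ consists of those faces of the Tits cone of $\Gamma$, and of its negative, which lie in the coordinate subspace $\R^J$. Its support contains the complement of a hyperplane in $\R^J$.

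\begin{theorem}[{\cite[Theorem 7.24]{IWTits}, as formulated in \cite[\S3.2]{vG}}]\label{thm:IW}
  The silting fan of $e_J\Pi e_J$ is $X_{\Gamma,J}$.
\end{theorem}

The second is a theorem of Ishii--Reguera. They classify the points with Mather--Jacobian minimal log discrepancy at least $d-1$ as smooth points, cDV points, normal crossing double points and pinch points. The last two are not normal, and on a normal hypersurface the Mather--Jacobian log discrepancies are the usual ones. So we have the following special case.

\begin{theorem}[{\cite{IsRe}}]\label{thm:IR}
  Let $x$ be a normal hypersurface singularity of a complex variety of dimension $d\geq2$. If every divisor with centre $x$ has log discrepancy at least $d-1$, then $x$ is a cDV point.
\end{theorem}

\begin{theorem}\label{thm:cDV}
  Let $R$ be the completed local ring of a normal Gorenstein complex variety at a singular closed point $x$, and let $\Lambda=\End_R(M)$ be an NCCR given by a basic generator. The following are equivalent:
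  \begin{enumerate}
    \item $\SFan\Lambda$ is dense in $\K_0(\proj\Lambda)_\R$;
    \item every weight of $\Lambda$ is tame;
    \item $\theta_M$ and $-\theta_M$ are tame;
    \item $R$ is a cDV singularity;
    \item $\SFan\Lambda$ is an intersection arrangement $X_{\Gamma,J}$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Proposition \ref{prop:dense} gives (1)$\Rightarrow$(2), while (2)$\Rightarrow$(3) and (5)$\Rightarrow$(1) are clear.

  (3)$\Rightarrow$(4). By Lemma \ref{lem:hypersurface} the point $x$ is a hypersurface singularity. By Theorem \ref{thm:model} there is a regular crepant model $Y$. A divisor with centre $x$ defines a divisor over $X$ with centre $\m$ and the same log discrepancy, which by crepancy can be computed on $Y$. Its centre on $Y$ lies in the closed fibre, and so has codimension at least $d-1$. On a regular scheme the log discrepancy of a divisor is at least the codimension of its centre. Theorem \ref{thm:IR} now applies.

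  (4)$\Rightarrow$(5). Let $\overline R=R/\mathfrak a$ be a Du Val section. By Corollary \ref{cor:slice} we have $\Lambda/\mathfrak a\Lambda\simeq e_J\Pi e_J$ for some $J$. The claim follows from Proposition \ref{prop:fan} and Theorem \ref{thm:IW}.
\end{proof}

We end with quotient singularities, where condition (4) can be translated into a condition on the group.

\begin{cor}\label{cor:McKay}
  Let $G\subset\SL(V)$ be a nontrivial finite group, and write $V=V^G\oplus V'$ as a complex representation. The silting fan of $\C[\![V]\!]\rtimes G$ is dense if and only if $G$ acts on $V'$ as a subgroup of $\SL_2(\C)$ or of $\SO_3(\C)$.
\end{cor}
\begin{proof}
  Put $d=\dim V$ and $R=\C[\![V]\!]^G$. The skew group algebra is the NCCR $\End_R(\C[\![V]\!])$ \cite{VdBNCCR}, and $R$ is a summand of $\C[\![V]\!]$. Up to Morita equivalence we are therefore in the setting of Theorem \ref{thm:cDV}.

  If $G\subset\SL_2(\C)$, then cutting by the coordinates on $V^G$ gives a Du Val singularity. If $G\subset\SO_3(\C)$, we cut in addition by the invariant quadratic form. Its zero set is $\C^2/\{\pm1\}$, and the quotient of this by $G$ is $\C^2/\widetilde G$, where $\widetilde G\subset\SL_2(\C)$ is the preimage of $G$. In both cases $R$ is cDV, so the fan is dense.

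  Conversely, suppose that the fan is dense. We saw in the proof of Theorem \ref{thm:cDV} that all divisors centred at the origin have log discrepancy at least $d-1$. Write the eigenvalues of $g\in G$ as $\exp(2\pi ia_j)$ with $0<a_j\leq1$. The monomial valuation with weights $a_j$ takes integer values on $G$-invariant functions, and the quotient map is \'etale in codimension one. So this valuation defines a divisor centred at the origin, with log discrepancy at most $\sum_ja_j$. Adding the resulting inequalities for $g$ and $g^{-1}$ gives
  \[
    2(d-1)\leq2d-\operatorname{codim}V^g.
  \]
  Thus every $g$ has at most two eigenvalues different from $1$.

  The character $\chi$ of $V'$ therefore satisfies $\operatorname{Re}\chi(g)\geq\dim V'-4$, with strict inequality at $g=1$. Its average over $G$ is zero, so $\dim V'\leq3$. If $\dim V'=2$ we are done, and $\dim V'\leq1$ is impossible. If $\dim V'=3$, then each $g$ has eigenvalues $1,\zeta,\zeta^{-1}$ on $V'$, so $V'$ is self-dual. An irreducible symplectic summand would have dimension two and a trivial complement, which is excluded. Hence $V'$ is orthogonal.
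\end{proof}

\end{document}
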